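# A short proof of the energy bounds for the non-abelian anyon gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lundholm and Qvarfordt proved that $N$ ideal anyons in a square have ground-state energy of order $N^2$, for any unitary braid group representation whose elementary exchange has spectrum bounded away from $1$. We give a short, self-contained proof of their theorem, with better constants. The main observation is that the Neumann energy in a *fixed* square is superadditive in the particle number, as one sees by sorting the particles from left to right. This replaces the few-body estimates and the multiscale recursion of the known proof.

## 1. Setting and results

### Definitions

Fix $N\ge2$ and a unitary representation $\rho$ of the braid group $B_N$ on a finite-dimensional Hilbert space $\mathcal F$. Both may depend arbitrarily on $N$. For $n\le N$, the subgroup $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ is the fundamental group of the space $\mathcal C^n$ of $n$-point subsets of $\mathbb R^2$.

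Let $\mathcal D_n$ consist of the smooth $\mathcal F$-valued functions on the universal cover of $\mathcal C^n$ that are *equivariant*, meaning $\Psi(\tilde X b)=\rho(b)^{-1}\Psi(\tilde X)$ for $b\in B_n$, and whose support projects to a compact set.

Locally $\Psi$ is a function of the positions $z_1,\dots,z_n\in\mathbb R^2$, and two branches differ by a constant unitary. Hence $|\Psi|$, $|\nabla_j\Psi|$ and $|\nabla_j\Psi-\nabla_k\Psi|$ are ordinary functions on $\mathbb R^{2n}$, vanishing near collisions. Both $|\Psi|$ and $|\nabla\Psi|$ are permutation invariant. With $Q=(0,1)^2$, the Neumann energy is
$$E_n=\inf_{\Psi\in\mathcal D_n}\frac{\int_{Q^n}|\nabla\Psi|^2}{\int_{Q^n}|\Psi|^2},\qquad E_0=E_1=0 .$$
The Dirichlet energy $\bar E_N\ge E_N$ is the same infimum over states supported on configurations in $Q$.

The braid $\Sigma_p=\sigma_1\cdots\sigma_p\sigma_{p+1}\sigma_p\cdots\sigma_1$ exchanges two particles around $p$ others. The *exchange parameters* are
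$$\beta_p=\min\{|\mu|:e^{i\pi\mu}\text{ is an eigenvalue of }\rho(\Sigma_p)\},\qquad \alpha_n=\min_{0\le p\le n-2}\beta_p\in[0,1].$$

The known theorem involves two auxiliary quantities. The first is $t_\alpha=(j'_\alpha)^2$, where $j'_\alpha$ is the first positive zero of the derivative of the Bessel function of order $\alpha$, and $j_0'=0$. Equivalently, by the Rayleigh principle for Bessel's equation,
$$t_\alpha=\inf_u\frac{\int_0^1(u'^2+\alpha^2u^2/r^2)\,r\,dr}{\int_0^1u^2\,r\,dr},\tag{1}$$
where $u$ is real, Lipschitz and zero near $0$.

For the second, write $z_{1,2}=X\pm y$ and $\delta(X)=\operatorname{dist}(X,\partial Q)$. Let $h(z_1,z_2)=1/\delta(X)$ if $|y|<\delta(X)$, and $h=0$ otherwise. Put
$$F(\alpha)=\frac12\sup_{0<\kappa<1}\ \inf_{\substack{0\le u\in H^1(Q^2)\\ \|u\|_2=1}}\ \int_{Q^2}\Big(\kappa|\nabla u|^2+(1-\kappa)\,t_\alpha h^2u^2\Big).\tag{2}$$
This is the number called $f(j_\alpha'^2)$ in [LL, LSe, LQ].

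### The known theorem

**Theorem A** (Lundholm–Qvarfordt [LQ, Theorem 1.2]). *Let $C_4=\frac14\min\{E_2,E_3,E_4\}$, omitting indices above $N$, and let $C=\max\{C_4,F(\alpha_N)\}$. Then, uniformly in $\rho$,*
$$\tfrac14CN^2\big(1-O(N^{-1})\big)\le E_N\le\bar E_N\le2\pi^2N^2\big(1+O(N^{-1/2})\big),$$
$$C_4\ge\tfrac14\min\{F(\alpha_2),0.147\}\ge\tfrac14\min\{\alpha_2/3,0.147\}.$$
*Fibonacci anyons have $\alpha_2=3/5$ and $\alpha_N=\beta_1=1/5$ for $N\ge3$, so $C\ge1/15$. Ising anyons have $\alpha_N=\beta_0=1/8$, so $C\ge1/24$.*

For these two models [LQ] also reports the numerical estimates $C\gtrsim0.35$ and $C\gtrsim0.25$.

The abelian case is due to Lundholm and Seiringer [LSe], after work of Lundholm and Solovej [LS1, LS2] and Larson and Lundholm [LL]. The only proof of Theorem A that I know is the one in [LQ]. Besides a decomposition into boxes, it uses:

1. a many-body Hardy inequality, with estimates for $j'_\alpha$ and $F$ imported from [LL];
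2. a priori bounds on $E_3$ and $E_4$, obtained from an effective bosonic Schrödinger operator [LSe, Lemma 4.3];
3. a recursion over dyadic scales, which passes from $E_2,E_3,E_4$ to all $E_n$ [LSe, Lemma 4.8];
4. for the examples, a reduction theorem for $\rho(\Sigma_p)$ followed by explicit matrix diagonalisations.

### What is new

**Theorem B.** *The following hold for every $\rho$.*

* **(a)** *$E_{m+n}\ge E_m+E_n$ whenever $m+n\le N$.*
* **(b)** *$E_n\ge2\pi\alpha_n(n-1)$ for $2\le n\le N$.*
* **(c)** *$E_n\ge F(\alpha)(n-1)$ for $2\le n\le N$ and $0\le\alpha\le\alpha_n$. Moreover $F(\alpha)\ge4\alpha/(1+5\alpha)$ on $[0,1]$.*
* **(d)** *With $C^*=\max\{E_2/2,\ 2\pi\alpha_N,\ F(\alpha_N)\}$,*
$$\tfrac14C^*N(N-4)\le E_N\le\bar E_N\le2\pi^2N\lceil\sqrt N\rceil^2 .$$

**Theorem B implies Theorem A.** By (a), $E_n$ is nondecreasing in $n$. So $C_4=E_2/4$ and $C^*\ge C$, and (d) gives the energy bounds. By (c), $E_2\ge F(\alpha_2)\ge2\alpha_2/3$, which gives the bounds on $C_4$. The exchange parameters of the two examples are computed in Section 5. For them (c) gives $C\ge F(1/5)\ge2/5$ and $C\ge F(1/8)\ge4/13$, which also proves the two numerical estimates. ∎

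Part (a) is the main simplification. Its one-paragraph proof replaces items 2 and 3. One identity in the braid group replaces item 4.

Part (b) comes from a Gaussian change of variables. Its case $n=2$, together with (a) and a count of boxes, gives
$$E_N\ge\frac\pi4\,\alpha_2\,N(N-4)$$
without item 1 and without any braid other than $\sigma_1$. The coefficient $\pi\alpha_2/4$ was previously obtained only asymptotically as $\alpha_2\to0$ [LSe].

Part (c) is included because Theorem A is stated in terms of $F$. Its first inequality is known, and our proof of it condenses that of [LL, LQ]. Its second inequality improves the known bound $F(\alpha)\ge\alpha/3$.

No lemma from these papers is used below.

## 2. Cutting the square

We first record the usual fact that particles frozen outside a rectangle do not affect the statistics inside it.

**Lemma 1.** *Let $\Psi\in\mathcal D_k$ and $n\le k\le N$. Let $R$ be an open axis-parallel rectangle with both sides at most $\ell$. For fixed distinct points $z_{n+1},\dots,z_k\notin R$,*
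$$\int_{R^n}\sum_{j\le n}|\nabla_j\Psi|^2\ge\ell^{-2}E_n\int_{R^n}|\Psi|^2 .$$

*Proof.* By exhausting $R$ with smaller rectangles, we may assume that the frozen points lie outside the closure of an open rectangle $R'\supset\bar R$. They can be moved, within the exterior of $R'$, to a row on its right. This motion commutes with all motions inside $R'$, so it identifies the braids of $z_1,\dots,z_n$ in $R'$ with the standard subgroup $B_n\subset B_k$.

Thus a suitable branch of $\Psi$ is $B_n$-equivariant in $z_1,\dots,z_n\in R'$. Multiply it by $\prod_{j\le n}\chi(z_j)$, where $\chi\in C_c^\infty(R')$ equals $1$ on $R$. This gives an element of $\mathcal D_n$.

Now pull back by the translation and coordinatewise dilation that take $Q$ onto $R$. This map is isotopic to the identity, so it preserves $\mathcal D_n$. It multiplies each partial derivative by a factor at most $\ell$. The definition of $E_n$ gives the claim. ∎

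**Proof of (a).** We may assume $m,n\ge1$. Let $A\subset Q^{m+n}$ be the set where each of the first $m$ particles lies strictly to the left of each of the last $n$. Up to a null set, $Q^{m+n}$ is a disjoint union of permuted copies of $A$. So the Rayleigh quotient of $\Psi\in\mathcal D_{m+n}$ may be computed on $A$.

Freeze the last $n$ particles, and let $a$ be their smallest horizontal coordinate. The corresponding slice of $A$ is exactly $R^m$ with $R=(0,a)\times(0,1)$, and $R$ contains no frozen particle. Apply Lemma 1 with $\ell=1$ and integrate over the frozen particles:
$$\int_A\sum_{j\le m}|\nabla_j\Psi|^2\ge E_m\int_A|\Psi|^2 .$$
Freezing the first $m$ particles instead gives, in the same way,
$$\int_A\sum_{j>m}|\nabla_j\Psi|^2\ge E_n\int_A|\Psi|^2 .$$
Add the two inequalities. ∎

For repulsive Bose gases, superadditivity follows by dropping interactions, and it is a standard tool [LY]. The statistical interaction of anyons has no sign and cannot be dropped. Sorting takes the place of that step.

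**Proof of (d), given (b) and (c).** These are the standard box arguments [DL, LS2]. By (a),
$$E_n\ge\lfloor n/2\rfloor E_2\ge\tfrac12(n-1)E_2.$$
Since $\alpha_N\le\alpha_n$, parts (b) and (c) then give $E_n\ge C^*(n-1)$ for all $0\le n\le N$.

Divide $Q$ into $K^2$ equal squares $S$, and let $n_S$ be the number of particles in $S$. For a given $S$, split $Q^N$ according to which particles lie in $S$, and freeze the others. Lemma 1 gives
$$\int_{Q^N}\sum_{j:\,z_j\in S}|\nabla_j\Psi|^2\ge K^2C^*\int_{Q^N}(n_S-1)|\Psi|^2 .$$
Summing over $S$ yields
$$E_N\ge C^*K^2(N-K^2)=C^*\big(\tfrac14N^2-(K^2-N/2)^2\big).$$
Take $K$ to be an integer nearest to $\sqrt{N/2}$. Then $|K^2-N/2|\le\sqrt{N/2}+\frac14\le\sqrt N$, and the lower bound follows.

For the upper bound, let $L=\lceil\sqrt N\rceil$ and choose disjoint open squares $S_1,\dots,S_N\subset Q$ of side $1/L$. Their product is a simply connected subset of $\mathcal C^N$. On one lift of it set $\Psi=v\prod_ju_j(z_j)$, with $0\ne v\in\mathcal F$ and $u_j\in C_c^\infty(S_j)$. Extend equivariantly to the other lifts and by zero elsewhere. As each $u_j$ approaches the Dirichlet ground state of $S_j$, the Rayleigh quotient tends to $2\pi^2L^2N$. ∎

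## 3. Rotating a pair

Throughout this section and the next, $0\le\alpha\le\alpha_n$. The following angular estimate is that of [LS1, LQ].

**Lemma 2.** *Let $\Psi$ be a smooth equivariant function of $n$ particles. Fix $X$ and distinct points $z_3,\dots,z_n$. Put $z_{1,2}=X\pm y$ with $y=(r\cos\varphi,r\sin\varphi)$, and let $u=|\Psi|$. For almost every $r$,*
$$\int_0^{2\pi}|\nabla_1\Psi-\nabla_2\Psi|^2\,d\varphi\ge\int_0^{2\pi}\Big((\partial_ru)^2+\frac{\alpha^2}{r^2}u^2\Big)d\varphi .$$

*Proof.* Since $\nabla_y=\nabla_1-\nabla_2$, the left integrand is $|\partial_r\Psi|^2+r^{-2}|\partial_\varphi\Psi|^2$. The triangle inequality gives $|\partial_r\Psi|\ge|\partial_ru|$ almost everywhere.

For the angular term, discard the finitely many $r$ for which the circle of radius $r$ about $X$ meets a frozen particle. Suppose the circle encloses $p\le n-2$ of them. Increasing $\varphi$ by $\pi$ traces a loop in $\mathcal C^n$. Move the frozen particles, without crossing the circle, onto the horizontal line through $X$, with the outer ones on the right. This deforms the loop into $\Sigma_p$.

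Hence $\Psi(\varphi+\pi)=W\Psi(\varphi)$ along the lifted circle, where $W$ is unitarily conjugate to $\rho(\Sigma_p)^{-1}$. Diagonalise $W$. A component of $\Psi$ with eigenvalue $e^{i\pi\mu}$ has a Fourier series with frequencies in $\mu+2\mathbb Z$. All of these have modulus at least $\beta_p\ge\alpha$. Parseval's identity gives $\int|\partial_\varphi\Psi|^2\ge\alpha^2\int|\Psi|^2$. ∎

We need two elementary inequalities. First, pointwise,
$$\sum_{j<k}|\nabla_j\Psi-\nabla_k\Psi|^2=n|\nabla\Psi|^2-\Big|\sum_j\nabla_j\Psi\Big|^2\le n|\nabla\Psi|^2 .\tag{3}$$
Second, let $u$ be bounded, Lipschitz and zero near $0$. Let $w$ be smooth and decrease to $0$ as $r\to r_0\le\infty$. Then
$$\int_0^{r_0}\Big(u'^2+\frac{\alpha^2}{r^2}u^2\Big)w\,r\,dr\ge\alpha\int_0^{r_0}(u^2)'\,w\,dr=-\alpha\int_0^{r_0}u^2w'\,dr .\tag{4}$$
This is $a^2+b^2\ge2ab$ followed by integration by parts, in the spirit of Dyson's lemma [D].

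Near $\partial Q$ a pair cannot rotate without leaving the square. We remove the boundary by writing Lebesgue measure on $Q$ as the image of a Gaussian measure under a contraction. This device is classical in the concentration of measure, where it is usually credited to Pisier; see [B].

**Proof of (b).** The function $G(s)=\int_{-\infty}^se^{-\pi x^2}dx$ maps $\mathbb R$ onto $(0,1)$, and $0<G'\le1$. Given $\Psi\in\mathcal D_n$, apply $G$ to all $2n$ coordinates and put $\Phi=\Psi\circ G$.

Linear interpolation joins $G$ to the identity through strictly increasing maps. So $G$ preserves braids and $\Phi$ is equivariant. Also $|\Phi|$ is bounded, Lipschitz and zero near collisions. With $\gamma=e^{-\pi\sum_j|z_j|^2}$, changing variables gives
$$\int_{Q^n}|\Psi|^2=\int_{\mathbb R^{2n}}|\Phi|^2\gamma,\qquad\int_{Q^n}|\nabla\Psi|^2\ge\int_{\mathbb R^{2n}}|\nabla\Phi|^2\gamma .$$

For fixed $X,z_3,\dots,z_n$, the weight $\gamma$ is a constant multiple of $w(r)=e^{-2\pi r^2}$, and $-w'=4\pi rw$. Lemma 2 and (4) therefore give
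$$\int|\nabla_1\Phi-\nabla_2\Phi|^2\gamma\ge4\pi\alpha\int|\Phi|^2\gamma .$$
The same holds for every pair. By (3), $nE_n\ge\binom n2\,4\pi\alpha$. Take $\alpha=\alpha_n$. ∎

## 4. The constant $F$

**Proof of (c).** Let $\Psi\in\mathcal D_n$ and freeze $z_3,\dots,z_n$. Integrate Lemma 2 over the disc $|y|<\delta(X)$, apply (1) rescaled along each ray, and integrate over $X$. This gives
$$\int_{Q^2}|\nabla_1\Psi-\nabla_2\Psi|^2\ge t_\alpha\int_{Q^2}h^2|\Psi|^2 .$$
Let $\lambda_\kappa$ denote the infimum in (2). Since $|\nabla_j\Psi|\ge\big|\nabla_j|\Psi|\big|$, every pair $j<k$ satisfies
$$\int_{Q^n}\Big(\kappa|\nabla_j\Psi|^2+\kappa|\nabla_k\Psi|^2+(1-\kappa)|\nabla_j\Psi-\nabla_k\Psi|^2\Big)\ge\lambda_\kappa\int_{Q^n}|\Psi|^2 .$$
By (3), the left sides sum to at most $n\int_{Q^n}|\nabla\Psi|^2$. Hence $E_n\ge(n-1)\lambda_\kappa/2$ for every $\kappa$, which is the first claim.

For the second claim, let $0<\alpha\le1$. Taking $w=1-r^2$ and $r_0=1$ in (4) shows that $t_\alpha\ge2\alpha$. Since $dz_1dz_2=4\,dX\,dy$ and $|\{\delta>s\}|=(1-2s)^2$ for $0\le s\le\frac12$,
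$$\int h^2=4\pi,\qquad\int h=4\pi\int_Q\delta=\frac{2\pi}3,\qquad|\{h>0\}|=4\pi\int_Q\delta^2=\frac\pi6 .$$
Let $u$ be as in (2), and put $m=\int u\in[0,1]$. The Poincaré inequality on the unit cube gives
$$\|1-mu\|_2^2=1-m^2=\|u-m\|_2^2\le\pi^{-2}\|\nabla u\|_2^2.$$
By Cauchy–Schwarz,
$$\begin{aligned}\frac{2\pi}3=m\int hu+\int h(1-mu)&\le\sqrt{\frac\pi6}\,\|hu\|_2+\frac2{\sqrt\pi}\|\nabla u\|_2\\&\le\Big(\frac\pi{12\alpha}+\frac4\pi\Big)^{1/2}\Big(2\alpha\|hu\|_2^2+\|\nabla u\|_2^2\Big)^{1/2}.\end{aligned}$$
Choosing $\kappa=\frac12$ in (2), we obtain
$$F(\alpha)\ge\frac{\pi^2/9}{\pi/(12\alpha)+4/\pi}=\frac{4\pi\alpha/3}{1+48\alpha/\pi^2}\ge\frac{4\alpha}{1+5\alpha}.\qquad∎$$

This completes the proof of Theorem B.

## 5. Fibonacci and Ising anyons

We recall the definition of these models; see [K, Appendix E] or [LQ, Section 2]. The particles carry a charge $a$. The space $\mathcal F$ has an orthonormal basis of fusion paths $b_0=1,b_1,\dots,b_N$ with $b_k\in b_{k-1}\times a$, where $b_k$ is the total charge of the first $k$ particles. Braids in $B_k$ leave $b_k,\dots,b_N$ unchanged. The matrix $\rho(\sigma_1)$ is diagonal with entries $R^{aa}_{b_2}$. Braiding with the vacuum $1$ is trivial, and the other data we need are as follows.

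* **Fibonacci** ($a=\tau$). Here $\tau\times\tau=1+\tau$, with $R^{\tau\tau}_1=e^{4\pi i/5}$ and $R^{\tau\tau}_\tau=e^{-3\pi i/5}$.
* **Ising** ($a=\sigma$). Here $\sigma\times\sigma=1+\psi$ and $\psi\times\sigma=\sigma$, with $R^{\sigma\sigma}_1=e^{-\pi i/8}$, $R^{\sigma\sigma}_\psi=e^{3\pi i/8}$ and $R^{\sigma\psi}_\sigma=R^{\psi\sigma}_\sigma=-i$.

For $N\ge3$ the argument below also applies to each sector of fixed total charge $b_N$. For $N=2$, fixing $b_N$ can only increase $\alpha_2$.

Put $\theta_1=1$, $\theta_\tau=e^{-4\pi i/5}$, $\theta_\sigma=e^{\pi i/8}$ and $\theta_\psi=-1$. The listed values satisfy the usual twist relation
$$R^{ab}_cR^{ba}_c=\frac{\theta_c}{\theta_a\theta_b}.$$

Define the Jucys–Murphy braids by $J_1=1$ and $J_{k+1}=\sigma_kJ_k\sigma_k$. The braid $J_k$ carries particle $k$ once around the first $k-1$. By naturality and the hexagon axiom, this is the same as carrying it around their total charge $b_{k-1}$. So $\rho(J_k)$ is diagonal with entries $\theta_{b_k}/(\theta_a\theta_{b_{k-1}})$.

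Moving the initial factor $\sigma_1\cdots\sigma_p$ of $\Sigma_p$ to the end shows that $\Sigma_p$ is conjugate in $B_{p+2}$ to $\sigma_{p+1}J_{p+1}$. The square of this braid is $J_{p+2}J_{p+1}$. Hence
$$\rho(\Sigma_p)^2\ \text{ is conjugate to the diagonal matrix with entries }\ \frac{\theta_{b_{p+2}}}{\theta_a^2\,\theta_{b_p}} .\tag{5}$$

**Ising.** The charges $b_p$ and $b_{p+2}$ are both $\sigma$, or both lie in $\{1,\psi\}$. So the entries in (5) are $\pm e^{-\pi i/4}$. Every eigenvalue $e^{i\pi\mu}$ of $\rho(\Sigma_p)$ therefore has $\mu\in-\frac18+\frac12\mathbb Z$, and $\beta_p\ge\frac18$. A path with $b_2=1$ gives $\beta_0=\frac18$. Thus $\alpha_N=\frac18$.

**Fibonacci.** The entries in (5) lie in $\{\theta_\tau^{-1},\theta_\tau^{-2},\theta_\tau^{-3}\}$. These are fifth roots of unity other than $1$. Hence $\mu\in\frac15\mathbb Z\setminus\mathbb Z$, and $\beta_p\ge\frac15$. The diagonal entries of $\rho(\sigma_1)$ give $\beta_0=\frac35$.

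It remains to show $\beta_1=\frac15$ for $N\ge3$. Fix $b_3,\dots,b_N$ and consider the resulting $B_3$-invariant block. Since $\sigma_1$ and $\sigma_2$ are conjugate in $B_3$, we have $\det\rho(\Sigma_1)=(\det\rho(\sigma_1))^3$ on this block.

* If $b_3=1$, then $b_2=\tau$ and the block is one-dimensional. On it $\rho(\Sigma_1)=e^{-9\pi i/5}=e^{\pi i/5}$.
* If $b_3=\tau$, the block is two-dimensional and $\rho(\Sigma_1)^2=e^{-2\pi i/5}$ by (5). The determinant is $e^{3\pi i/5}\ne e^{-2\pi i/5}$, so the two eigenvalues differ. They are therefore $\pm e^{-\pi i/5}$.

In both cases $\beta_1=\frac15$, so $\alpha_N=\frac15$. This completes the proof of Theorem A. ∎
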